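# A logarithmic-mean recurrence for sunflowers: a short proof of Fukuyama's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the Erdős–Rado recurrence for sunflower-free families by replacing its main term with a logarithmic mean. The proof counts triangles in the intersection graph and applies Shearer's greedy argument. Both halves of Fukuyama's 2014 sunflower bound follow from this one recurrence, for all values of the parameters and with explicit constants.

## 1. Introduction

A *$k$-sunflower* is a family of $k$ distinct sets whose pairwise intersections are all equal. Fix $k\ge2$, and let $f(s)$ be the largest size of a family of $s$-element sets with no $k$-sunflower. Thus $f(0)=1$ and $f(1)=k-1$. Allowing sets of size *at most* $s$ gives the same maximum, because padding each set with its own new points changes no pairwise intersection.

Erdős and Rado [5] proved
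$$f(s)\le (k-1)\cdot s f(s-1), \tag{1}$$
and hence $f(s)\le (k-1)^s s!$. We give a short proof of the following improvement.

**Theorem 1** (Fukuyama [7]). *Let $a=\sqrt{10}-2$. There is an absolute constant $c$ such that, for all $k,s\ge2$, every family of at least*
$$a^2\left[k\cdot\min\left(\frac1a,\ \frac{c}{\ln\min(k,s)}\right)\right]^s s!$$
*sets, each of size at most $s$, contains a $k$-sunflower.*

### Previous work

Earlier improvements of the Erdős–Rado bound are due to Abbott, Hanson and Sauer [1] and, for fixed $k$, to Spencer and to Kostochka; see the survey [8]. Fukuyama proves the two halves of Theorem 1 by separate exchange arguments on a maximum matching, using ten lemmas in all.

For large $s$ much more is now known. The breakthrough of Alweiss, Lovett, Wu and Zhang [3] was refined by Frankston, Kahn, Narayanan and Park [6], by Rao [11], and by Bell, Chueluecha and Warnke [4]. It gives $f(s)\le(Ck\log s)^s$, and Stoeckl obtained $C=64$ (see [8]). A November 2026 preprint [10] announces an exponential bound in its title. I have not been able to consult it and do not use it.

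The simplest proofs of $(Ck\log s)^s$ that I know are Rao's [12, 13]. They reduce to a spread family, expose a random set in about $\log s$ rounds, control each round by an encoding argument, and finish with a random partition. This yields the logarithmic half of Theorem 1. The other half still needs a separate argument for bounded $s$. For example, $(64k\log s)^s$ exceeds even the Erdős–Rado bound for $2\le s\le300$.

### What is new

The *logarithmic mean* $M(x,y)$ of $x,y>0$ is defined by
$$\frac1{M(x,y)}=\int_0^1\frac{du}{ux+(1-u)y},\qquad\text{so that}\qquad M(x,y)=\frac{x-y}{\ln x-\ln y}\quad(x\ne y).$$
The integral shows that $M$ is homogeneous of degree one and increasing in each variable, and that $1/M$ is smooth and convex in $x$. Jensen's inequality gives $M(x,y)\le(x+y)/2$.

**Theorem 2.** *For all $k,s\ge2$,*
$$f(s)\le(k-1)\cdot M\big(\,s f(s-1),\ \ f(s-1)+s^2f(s-2)\,\big). \tag{2}$$

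To my knowledge this recurrence, and the resulting proof of Theorem 1, are new. The proof uses only the number of members through one point and through two points. It needs no exchange argument, no random sets or encoding, and no assumption that $k$ or $s$ is large. It gives $c=2e$ and improves the base $1/a=0.860\ldots$ to $4/5$. The contribution is the simplicity of the proof: for large $s$ the bound is far weaker than that of [4].

The idea is to read (1) as the greedy bound for independent sets in the intersection graph of the family. That graph turns out to have few triangles, and in such graphs the greedy bound improves by a logarithm. This phenomenon was discovered by Ajtai, Komlós and Szemerédi [2]. Lemma 3 below is a version of it, proved in full by Shearer's induction [14]. Li, Rousseau and Zang [9] have a closely related inequality.

## 2. Graphs with few triangles

Our graphs are finite, and **every vertex is adjacent to itself**. Let $p(G)$ be the number of ordered pairs of adjacent vertices, and $t(G)$ the number of ordered triples of pairwise adjacent vertices. Repeated vertices are allowed in both counts. Let $\alpha(G)$ be the largest size of a set in which no two distinct vertices are adjacent.

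**Lemma 3.** *Let $G$ have $n\ge1$ vertices and average degree $d=p(G)/n$, and let $\lambda>0$. If $t(H)\le\lambda\,p(H)$ for every induced subgraph $H$ of $G$, then $\alpha(G)\ge n/M(d,\lambda)$.*

*Proof.* The function $\varphi(x)=1/M(x,\lambda)$ is decreasing and convex. Differentiating $(x-\lambda)\varphi(x)=\ln(x/\lambda)$ at $x=d$ gives
$$\varphi(d)+(d-\lambda)\varphi'(d)=1/d. \tag{3}$$

We use induction on $n$. For a vertex $v$, let $N_v$ be the subgraph induced by its $d_v$ neighbours, which include $v$. Deleting these vertices leaves a graph $G_v$ with
$$n_v=n-d_v\ \text{ vertices}\qquad\text{and}\qquad p_v=nd-2\sum_{u\in N_v}d_u+p(N_v)\ \text{ ordered adjacent pairs}.$$
We have $\sum_v\sum_{u\in N_v}d_u=\sum_u d_u^2\ge nd^2$ and $\sum_v p(N_v)=t(G)\le\lambda nd$. So, averaging over $v$,
$$\operatorname{avg}\,n_v=n-d,\qquad \operatorname{avg}\,(p_v-dn_v)\le-d(d-\lambda). \tag{4}$$

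By induction, and because $\varphi$ lies above its tangent at $d$,
$$\alpha(G)-1\ \ge\ \alpha(G_v)\ \ge\ n_v\,\varphi(p_v/n_v)\ \ge\ n_v\varphi(d)+(p_v-dn_v)\varphi'(d).$$
The inequality between the two ends also holds when $G_v$ is empty, which covers the base case. Average it over $v$. Since $\varphi'(d)\le0$, (4) and (3) give
$$\alpha(G)\ \ge\ 1+(n-d)\varphi(d)-d(d-\lambda)\varphi'(d)\ =\ n\varphi(d).\qquad\blacksquare$$

## 3. Proof of Theorem 2

Let $\mathcal F$ be a family of $f(s)$ sets of size $s$ with no $k$-sunflower. Each point lies in at most $f(s-1)$ members, since deleting it from those members leaves a family with no $k$-sunflower. Likewise, any two distinct points lie together in at most $f(s-2)$ members.

Let $G$ be the graph on $\mathcal F$ in which two sets are adjacent if they intersect. Its degrees are at most $sf(s-1)$. Also $\alpha(G)\le k-1$, because pairwise disjoint sets form a sunflower.

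Let $H$ be an induced subgraph of $G$. Each triple $(U,V,W)$ counted by $t(H)$ is of one of two kinds.

* *There are distinct points $y\in U\cap W$ and $z\in V\cap W$.* Given the adjacent pair $(U,V)$, there are at most $s^2$ choices for $(y,z)$, and then at most $f(s-2)$ choices for $W$.
* *Otherwise $U\cap W=V\cap W=\{y\}$ for a single point $y$.* The adjacent pair $(U,W)$ determines $y$, which leaves at most $f(s-1)$ choices for $V$.

Hence $t(H)\le\lambda\,p(H)$ with $\lambda=f(s-1)+s^2f(s-2)$. Lemma 3 and the monotonicity of $M$ give $|\mathcal F|\le(k-1)\,M(sf(s-1),\lambda)$. $\blacksquare$

## 4. Proof of Theorem 1

We derive two bounds from (2).

**(A)** *For all $s\ge0$ we have $f(s)\le\frac54\,x^s s!$, where $x=4k/5$.*

This holds for $s=0$ and $s=1$. For $s\ge2$, bound the logarithmic mean in (2) by the arithmetic mean. By induction,
$$\frac{f(s)}{\frac54x^{s-2}s!}\le\frac{k-1}2\left(\frac{s+1}{s}\,x+\frac s{s-1}\right)\le(k-1)\left(\frac{3k}5+1\right)=x^2-\left(\frac k5-1\right)^2\le x^2.$$

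**(B)** *For all $s\ge2$ we have $f(s)\le r^s$, where $r=ks/L$ and $L=\frac12\ln\min(k,s)$.*

Keep $s$, $L$ and $r$ fixed, and note that $\frac1s+\frac Lk\le(1+L)e^{-2L}\le e^{-L}$. We show by induction that $f(i)\le r^i$ for $0\le i\le s$. This holds for $i=0$ and $i=1$, since $0<L\le s$. For $2\le i\le s$, (2) gives
$$f(i)\le k\,M\big(sr^{i-1},\ r^{i-1}+s^2r^{i-2}\big)=r^iL\,M\Big(1,\ \frac1s+\frac Lk\Big)\le r^iL\,M(1,e^{-L})=r^i(1-e^{-L})<r^i.$$

Finally, let $s\ge2$. Since $1<a<5/4$ and $s^s<e^s s!$, (A) and (B) give
$$f(s)<a^2\Big(\frac ka\Big)^s s!\qquad\text{and}\qquad f(s)<a^2\left(\frac{2e\,k}{\ln\min(k,s)}\right)^s s!.$$
Together these are Theorem 1 with $c=2e$. $\blacksquare$

## References

1. H. L. Abbott, D. Hanson and N. Sauer, Intersection theorems for systems of sets, *J. Combin. Theory Ser. A* 12 (1972), 381–389.
2. M. Ajtai, J. Komlós and E. Szemerédi, A note on Ramsey numbers, *J. Combin. Theory Ser. A* 29 (1980), 354–360.
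3. R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, *Ann. of Math.* 194 (2021), 795–815.
4. T. Bell, S. Chueluecha and L. Warnke, Note on sunflowers, *Discrete Math.* 344 (2021), 112367.
5. P. Erdős and R. Rado, Intersection theorems for systems of sets, *J. London Math. Soc.* 35 (1960), 85–90.
6. K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, *Ann. of Math.* 194 (2021), 475–495.
7. J. Fukuyama, Asymptotic improvement of the sunflower bound, arXiv:1408.3671 (2014).
8. A. Kupavskii, Delta-system method: a survey, arXiv:2508.20132 (2025).
9. Y. Li, C. Rousseau and W. Zang, Asymptotic upper bounds for Ramsey functions, *Graphs Combin.* 17 (2001), 123–128.
10. OpenAI, An exponential bound for sunflowers, preprint, November 24, 2026 (as cited in arXiv:2612.10302).
11. A. Rao, Coding for sunflowers, *Discrete Analysis* 2020:2.
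12. A. Rao, Sunflowers: from soil to oil, *Bull. Amer. Math. Soc.* 60 (2023), 29–38.
13. A. Rao, The story of sunflowers, arXiv:2509.14790 (2025).
14. J. B. Shearer, A note on the independence number of triangle-free graphs, *Discrete Math.* 46 (1983), 83–87.
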